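\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\half}{\frac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{remark}{section}

\begin{document}

\title[The endpoint multilinear estimate for periodic KdV]{A short proof of the endpoint multilinear estimate for periodic KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the endpoint multilinear $X^{s,b}$ estimate of Colliander, Keel, Staffilani, Takaoka and Tao for the periodic Airy equation. Products of any length are reduced, by H\"older's inequality for a suitable measure, to one trilinear estimate. That estimate comes from a single count of lattice points.
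\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the multilinear estimate behind the low regularity theory of the generalized KdV equation
$$ \partial_t u + \frac{1}{4\pi^2}\partial_x^3 u + \partial_x F(u) = 0, \qquad x \in \T = \R/\Z, $$
in which $F$ is a polynomial of degree $k+1$. The estimate is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{ckstt}. They combined it with the bilinear estimate of Kenig, Ponce and Vega \cite{kpv} to prove local well-posedness for small data in $H^s(\T)$, $s \geq \half$. Our purpose is to give a simpler proof of the estimate.

We keep the notation of \cite{ckstt}. Thus $\la x\ra := 1+|x|$, and
$$ \hat u(\xi,\tau) := \int_{\T\times\R} e^{-2\pi i(x\xi+t\tau)}u(x,t)\,dx\,dt, \qquad (\xi,\tau)\in\Z\times\R. $$
Bourgain's space $X^{s,b}$ \cite{bourgain} and the space $Y^s$ have the norms
$$ \|u\|_{s,b} := \|\la\xi\ra^s\la\tau-\xi^3\ra^b\,\hat u\|_{L^2_{\xi,\tau}}, \qquad
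\|u\|_{Y^s} := \|u\|_{s,\half} + \|\la\xi\ra^s\,\hat u\|_{L^2_\xi L^1_\tau}. $$
We write $\|\cdot\|_2$ for the norm of $L^2(\T\times\R)$. For $J\subseteq\Z$, the operator $P_J$ restricts $\hat u$ to $\xi\in J$. An \emph{interval of length $M$} is a set of $M\geq1$ consecutive integers.

\subsection{Main results}

We shall prove Theorem 1 of \cite{ckstt}, which reads as follows.

\begin{theorem}\label{main}
Let $k\geq1$ and $s\geq\half$. Then
\begin{equation}\label{main-est}
\|u_1\cdots u_k\|_{s-1,\half} \lesssim \prod_{i=1}^k\|u_i\|_{Y^s},
\end{equation}
with a constant depending only on $k$.
\end{theorem}

The range $s\geq1$ goes back to Staffilani \cite{staffilani}. The difficulty lies at $s=\half$, where $H^s(\T)$ just fails to embed in $L^\infty(\T)$. We overcome it with the second of the following two estimates. The first is a weak form of Bourgain's $L^4$ estimate \cite{bourgain}, and our argument proves it along the way.

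\begin{proposition}\label{key}
For every interval $J$ of length $M$,
\begin{align}
\|v_1v_2\|_2 &\lesssim \|v_1\|_{0,\half}\|v_2\|_{0,\half}, \label{bi}\\
\|v_1v_2\,P_Jv_3\|_2 &\lesssim M^{\half-\frac1{44}}\,\|v_1\|_{0,\half}\|v_2\|_{0,\half}\|v_3\|_{0,\half}. \label{tri}
\end{align}
\end{proposition}

What matters in \eqref{tri} is that it saves a power of $M$ over the Bernstein factor $M^{1/2}$, wherever $J$ is located and whatever the frequencies of $v_1$ and $v_2$. Two observations lead from there to Theorem \ref{main}. First, \eqref{tri} implies that $Y^{1/2}$ embeds in $L^p(|v_1v_2|^2\,dx\,dt)$ for $2\le p<\infty$, so that H\"older's inequality absorbs any number of further factors. Second, when Fourier transforms are non-negative, restricting a \emph{product} to frequencies $|\xi|\leq M$ is as good as cutting one \emph{factor} into intervals of length $M$ (Lemma \ref{transfer}).

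\subsection{Remarks on earlier work}

The only earlier proof of the endpoint case known to us is the original one \cite[\S\S3--8]{ckstt}. It uses Bourgain's $L^4$ and $L^6$ Strichartz estimates, the second of which rests on the divisor bound and loses an $\varepsilon$ of regularity. The loss is repaired by a lemma on divisors in short intervals, together with multilinear interpolation, dyadic decompositions in frequency and modulation, and several lemmas from \cite{tao}. Interactions with a low output frequency need a separate quintilinear estimate, which has its own subcases and counting problems. The proof below needs no $L^6$ estimate, divisor bound or interpolation theorem. It does not decompose in modulation, and the quintilinear analysis is replaced by Lemma \ref{transfer}. We assume only the Sobolev embedding, Plancherel's theorem, and standard inequalities such as those of H\"older and Young.

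Several ingredients are borrowed, although we prove all of them. The reduction in Section \ref{reduction-sec} is that of \cite[\S4]{ckstt}. Passing from $L^2$ estimates to counting by Cauchy--Schwarz, factoring the resonance function, and localizing high frequencies to short intervals are methods of Bourgain \cite{bourgain}. The use of complex conjugation to fix the signs of frequencies appears in \cite{tao} and \cite[\S7]{ckstt}. The least common multiple argument in Lemma \ref{count} is the one applied to four divisors in \cite[Lemma 6.1]{ckstt}; see \cite{cj} and \cite[Lemma 3.4]{dny} for related results. Finally, for $J$ centered at the origin, an estimate of the type \eqref{tri} is obtained in \cite[\S7]{ckstt} with the help of the $L^6$ estimate. Our contribution is the direct proof of \eqref{tri} for arbitrary $J$, and the deduction of Theorem \ref{main} from it by the two observations above.

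Loss-free $L^p$ estimates with $4<p<6$ have recently been proved for the periodic Schr\"odinger equation \cite{dfggl}. For the Airy equation, the loss-free $L^6$ estimate is to our knowledge still open (see \cite[\S5]{kishimoto}). We need no result of this depth.

\subsection{Outline}

After collecting some linear estimates in Section \ref{linear-sec}, we reduce Theorem \ref{main} to two product estimates in Section \ref{reduction-sec}. Section \ref{count-sec} contains the counting argument, and Section \ref{key-sec} derives Proposition \ref{key} from it. The two product estimates are proved in Sections \ref{high-sec} and \ref{low-sec}.

\section{Linear estimates}\label{linear-sec}

Minkowski's inequality gives $\|u(t)\|_{H^{1/2}}\leq\|u\|_{Y^{1/2}}$ for all $t$. The Sobolev embedding $H^{1/2}(\T)\subseteq L^q(\T)$ for $q<\infty$, and its dual for $q=4$, therefore give
\begin{equation}\label{sobolev}
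\|u\|_{L^\infty_tL^q_x}\lesssim_q\|u\|_{Y^{1/2}}, \qquad \|u\|_{-\half,0}\lesssim\|u\|_{L^2_tL^{4/3}_x}.
\end{equation}
If $J$ is an interval of length $M$, then by Cauchy--Schwarz
\begin{equation}\label{bernstein}
\|P_Jv\|_{L^\infty_{x,t}}\leq\sum_{\xi\in J}\int|\hat v(\xi,\tau)|\,d\tau\leq M^{\half}\|P_Jv\|_{Y^0}.
\end{equation}
Both parts of the $Y^0$ norm are $L^2$ norms in $\xi$. Hence, for any family of disjoint intervals $J$,
\begin{equation}\label{square-sum}
\sum_J\|P_Jv\|_{Y^0}^2\leq2\|v\|_{Y^0}^2.
\end{equation}

By density and Fatou's lemma, it is enough to prove our estimates for functions whose Fourier transforms are bounded and compactly supported. We consider only such functions from now on.

\section{Reduction to two product estimates}\label{reduction-sec}

The case $k=1$ of Theorem \ref{main} is immediate, so let $k\geq2$. The Fourier transform of $u_1\cdots u_k$ at $(\xi,\tau)$ is the integral of $\prod_i\hat u_i(\xi_i,\tau_i)$ over the set where $\sum_i\xi_i=\xi$ and $\sum_i\tau_i=\tau$. Replacing each $\hat u_i$ by $|\hat u_i|$ preserves the right side of \eqref{main-est} and does not decrease the left side, so we may assume $\hat u_i\geq0$. Since $\la\xi\ra^{s-\half}\leq\prod_i\la\xi_i\ra^{s-\half}$, we may also assume $s=\half$. Normalize $\|u_i\|_{Y^{1/2}}\leq1$, and define $v_i$ and $w_i$ by
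$$ \hat v_i := \la\xi\ra^{\half}\,\hat u_i, \qquad \hat w_i := \la\tau-\xi^3\ra^{\half}\,\hat u_i. $$
Then $\|v_i\|_{Y^0}\leq1$ and $\|w_i\|_2\leq1$.

By symmetry it is enough to estimate the part of the integral where $|\xi_1|\geq\dots\geq|\xi_k|$. If $k=2$, we set $\xi_3:=0$. With $\eta_j:=\xi_1+\dots+\xi_j$ we have the telescoping identity
$$ \xi^3-\sum_{i=1}^k\xi_i^3 = 3\sum_{j=2}^k\eta_{j-1}\,\xi_j\,\eta_j. $$
In each term $|\eta_{j-1}|\leq k|\xi_1|$, $|\xi_j|\leq|\xi_2|$ and $|\eta_j|\leq|\xi|+k|\xi_3|$. Therefore
$$ \la\tau-\xi^3\ra \lesssim \sum_{i=1}^k\la\tau_i-\xi_i^3\ra+|\xi_1\xi_2\xi|+|\xi_1\xi_2\xi_3|. $$
Take square roots and insert this bound into the $X^{-\half,\half}$ norm. As the integrand is non-negative, we may then forget the ordering of the frequencies. The contribution in question is thus at most a constant times
$$ \sum_{i=1}^k\Big\|w_i\prod_{j\neq i}u_j\Big\|_{-\half,0}+\|v_1v_2u_3\cdots u_k\|_2+\|v_1v_2v_3u_4\cdots u_k\|_{-\half,0}, $$
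the last term being absent when $k=2$. By \eqref{sobolev} and H\"older's inequality,
$$ \Big\|w_i\prod_{j\neq i}u_j\Big\|_{-\half,0}\lesssim\|w_i\|_2\prod_{j\neq i}\|u_j\|_{L^\infty_tL^{4(k-1)}_x}\lesssim1. $$
It remains to prove
\begin{equation}\label{high}
\|v_1v_2u_3\cdots u_k\|_2\lesssim1
\end{equation}
and, for $k\geq3$,
\begin{equation}\label{low}
\|v_1v_2v_3u_4\cdots u_k\|_{-\half,0}\lesssim1.
\end{equation}

\section{Counting lattice points}\label{count-sec}

In this section and the next, $a,b,c$ denote \emph{non-negative} integers, $J$ is an interval of length $M$, and all implicit constants are absolute.

\begin{lemma}\label{count}
For any integers $\xi$ and $m$, the system
$$ a+b+c=\xi,\qquad a^3+b^3+c^3=m,\qquad c\in J $$
has $O(M^{10/11})$ solutions.
\end{lemma}

\begin{proof}
Every solution satisfies
$$ (a+b)(b+c)(c+a)=\lambda:=(\xi^3-m)/3. $$
If $\lambda=0$, then two of $a,b,c$ vanish and there are at most three solutions. So we may assume that $\lambda$ is a positive integer. The positive integer $d:=a+b$ determines $c=\xi-d$, and then $ab$, because $d^3-3abd=m-c^3$. It is therefore enough to count the values taken by $d$. These are divisors of $\lambda$ lying in the interval $\xi-J$.

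Discard the smallest value. If $(a,b,c)$ is a solution giving one of the remaining values $d$, then there is another solution $(a',b',c')$ with $c'>c$. Hence
$$ d^3\geq a^3+b^3\geq (c')^3-c^3\geq c^2, $$
and so $\lambda\leq d(d+c)^2\leq4d^4$.

Now let $d_1<\dots<d_5$ be any five of the remaining values. Then
$$ d_1^5\leq d_1\cdots d_5\leq\lcm(d_1,\dots,d_5)\prod_{i<j}\gcd(d_i,d_j)\leq\lambda\,(d_5-d_1)^{10}\leq4d_1^4(d_5-d_1)^{10}. $$
The second inequality holds prime by prime: if a prime has exponent $e_i$ in $d_i$, and $e_j$ is the largest of these, then $\sum_ie_i=e_j+\sum_{i\neq j}\min(e_i,e_j)$.

We conclude that $d_1\leq4(d_5-d_1)^{10}$. So among the remaining values larger than $4M^{10/11}$, no five lie within $M^{1/11}$ of one another. As they all lie in $\xi-J$, there are $O(M^{10/11})$ of them. The number of values not exceeding $4M^{10/11}$ is trivially $O(M^{10/11})$ as well.
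\end{proof}

\begin{lemma}\label{sums}
For all $\xi\in\Z$ and $\tau\in\R$,
\begin{align}
\sum_{a+b=\xi}\la\tau-a^3-b^3\ra^{-5/8}&\lesssim1, \label{sum2}\\
\sum_{a+b+c=\xi,\ c\in J}\la\tau-a^3-b^3-c^3\ra^{-7/8}&\lesssim M^{1-\frac1{22}}. \label{sum3}
\end{align}
\end{lemma}

\begin{proof}
The first sum has at most one term unless $\xi\geq1$. In that case, since
$$ a^3+b^3=\tfrac14\xi^3+\tfrac34\xi(a-b)^2, $$
the condition $\la\tau-a^3-b^3\ra\leq L$ confines $(a-b)^2$ to a range of length $3L$. It is thus satisfied by $O(L^{1/2})$ pairs. Summing over dyadic $L\geq1$ gives \eqref{sum2}.

Let $S(\beta)$ be the sum in \eqref{sum3} with the exponent $-\beta$ in place of $-7/8$. Applying \eqref{sum2} for each $c\in J$ gives $S(5/8)\lesssim M$. Grouping the terms by the value $m$ of $a^3+b^3+c^3$ and applying Lemma \ref{count} gives
$$ S(9/8)\lesssim M^{10/11}\sum_{m\in\Z}\la\tau-m\ra^{-9/8}\lesssim M^{10/11}. $$
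By Cauchy--Schwarz, $S(7/8)\leq S(5/8)^{1/2}S(9/8)^{1/2}\lesssim M^{21/22}$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{key-sec}

Split each factor into its parts with $\xi\geq0$ and $\xi<0$, and replace the latter by its complex conjugate. This does not affect the absolute value of a product. It preserves the $X^{0,\half}$ norm, because $\xi^3$ is odd, and at worst it replaces $J$ by $-J$. We may therefore assume that all spatial frequencies are non-negative.

Put $\omega(\sigma):=\la\sigma\ra^{-1}$. Since $\la\sigma_1+\sigma_2+\sigma_3\ra^{7/8}\leq\sum_i\la\sigma_i\ra^{7/8}$, Young's inequality gives
$$ \la\sigma\ra^{7/8}(\omega*\omega*\omega)(\sigma)\leq3\,\|\la\cdot\ra^{7/8}\omega\|_{L^{16}}\,\|\omega\|_{L^{32/31}}^2\lesssim1. $$
In the same way, $\la\sigma\ra^{7/8}(\omega*\omega)(\sigma)\leq2\,\|\la\cdot\ra^{7/8}\omega\|_{L^{16}}\|\omega\|_{L^{16/15}}\lesssim1$.

Let $g_i:=\la\tau-\xi^3\ra|\hat v_i|^2$, so that $\|g_i\|_{L^1(\Z\times\R)}=\|v_i\|_{0,\half}^2$, and let $V:=v_1v_2P_Jv_3$. By Cauchy--Schwarz in the convolution that defines $\hat V$,
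$$ |\hat V(\xi,\tau)|^2\leq(g_1*g_2*g_3)(\xi,\tau)\sum_{a+b+c=\xi,\ c\in J}(\omega*\omega*\omega)(\tau-a^3-b^3-c^3). $$
The sum is $O(M^{1-\frac1{22}})$ by \eqref{sum3}. Integrating in $(\xi,\tau)$ gives \eqref{tri}. Likewise, by \eqref{sum2},
$$ |\widehat{v_1v_2}(\xi,\tau)|^2\leq(g_1*g_2)(\xi,\tau)\sum_{a+b=\xi}(\omega*\omega)(\tau-a^3-b^3)\lesssim(g_1*g_2)(\xi,\tau), $$
which gives \eqref{bi}. \qed

\section{The proof of \eqref{high}}\label{high-sec}

We return to the functions $u_i$, $v_i$ of Section \ref{reduction-sec}. For $k=2$ the estimate \eqref{high} is \eqref{bi}. Let $k\geq3$, and set
$$ d\mu:=|v_1v_2|^2\,dx\,dt,\qquad p:=2(k-2)\geq2. $$
The Bernstein and Sobolev inequalities take the following form for the measure $\mu$.

\begin{lemma}\label{weighted}
For all functions $u$, $v$ and every interval $J$ of length $M$,
\begin{align}
\|P_Jv\|_{L^p(\mu)}&\lesssim M^{\half-\frac1{22p}}\|P_Jv\|_{Y^0}, \label{mu-bernstein}\\
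\|u\|_{L^p(\mu)}&\lesssim\|u\|_{Y^{1/2}}. \label{mu-sobolev}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{tri} we have $\|P_Jv\|_{L^2(\mu)}\lesssim M^{\half-\frac1{44}}\|P_Jv\|_{Y^0}$. Combining this with \eqref{bernstein} and the inequality $\|f\|_{L^p(\mu)}\leq\|f\|_{L^2(\mu)}^{2/p}\|f\|_{L^\infty}^{1-2/p}$ gives \eqref{mu-bernstein}.

For dyadic $M\geq1$, the set $\{\xi\in\Z: M\leq\la\xi\ra<2M\}$ consists of at most two intervals $J$ of length $M$, and for these $\|P_Ju\|_{Y^0}\leq M^{-\half}\|u\|_{Y^{1/2}}$. Summing \eqref{mu-bernstein} over all such intervals gives \eqref{mu-sobolev}.
\end{proof}

H\"older's inequality and \eqref{mu-sobolev} now yield
$$ \|v_1v_2u_3\cdots u_k\|_2=\|u_3\cdots u_k\|_{L^2(\mu)}\leq\prod_{i=3}^k\|u_i\|_{L^p(\mu)}\lesssim1, $$
which is \eqref{high}.

\section{The proof of \eqref{low}}\label{low-sec}

For an integer $M\geq1$, let $P_{\leq M}$ be the projection to $|\xi|\leq M$, and let $\mathcal J_M$ be the partition of $\Z$ into the intervals $[jM,(j+1)M)\cap\Z$, $j\in\Z$. The next lemma moves a frequency restriction from a product to one of its factors.

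\begin{lemma}\label{transfer}
If $\hat f\geq0$ and $\hat g\geq0$, then
$$ \|P_{\leq M}(fg)\|_2^2\leq9\sum_{J\in\mathcal J_M}\|f\,P_Jg\|_2^2. $$
\end{lemma}

\begin{proof}
For $J\in\mathcal J_M$, let $J^*$ be the union of $J$ and its two neighbors, and put $f_J:=P_{-J^*}f$. Only frequencies of $f$ in $-J^*$ contribute to $P_{\leq M}(f\,P_Jg)$, so
$$ P_{\leq M}(fg)=P_{\leq M}\sum_Jf_J\,P_Jg. $$
By Cauchy--Schwarz at each point $(x,t)$,
$$ \|P_{\leq M}(fg)\|_2^2\leq\int\Big(\sum_I|f_I|^2\Big)\Big(\sum_J|P_Jg|^2\Big)\,dx\,dt=\sum_J\sum_I\|f_I\,P_Jg\|_2^2, $$
where $I$ and $J$ run over $\mathcal J_M$. For fixed $J$, the functions $f_I\,P_Jg$ have non-negative Fourier transforms, so their inner products with one another are non-negative. Their sum is $3f\,P_Jg$. Hence $\sum_I\|f_I\,P_Jg\|_2^2\leq9\|f\,P_Jg\|_2^2$.
\end{proof}

We apply the lemma with $f:=v_1v_2u_4\cdots u_k$ and $g:=v_3$, whose Fourier transforms are non-negative. For $J\in\mathcal J_M$, H\"older's inequality and Lemma \ref{weighted} give
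$$ \|f\,P_Jv_3\|_2\leq\|P_Jv_3\|_{L^p(\mu)}\prod_{i=4}^k\|u_i\|_{L^p(\mu)}\lesssim M^{\half-\frac1{22p}}\|P_Jv_3\|_{Y^0}. $$
Letting $M\geq1$ run over the powers of two and using \eqref{square-sum}, we obtain
$$ \|fv_3\|_{-\half,0}^2\lesssim\sum_MM^{-1}\|P_{\leq M}(fv_3)\|_2^2\lesssim\sum_MM^{-\frac1{11p}}\sum_{J\in\mathcal J_M}\|P_Jv_3\|_{Y^0}^2\lesssim1. $$
This is \eqref{low}, and Theorem \ref{main} follows. \qed

\begin{remark}
The treatment of large periods in \cite[\S11]{ckstt} uses versions of \eqref{high} and \eqref{low} with some room in the indices. The same argument provides them. Section \ref{key-sec} is unchanged if $X^{0,\half}$ is replaced by $X^{0,\half-\frac1{200}}$ and $\omega$ by $\la\sigma\ra^{-99/100}$. If $\hat v$ is supported where $\xi\in J$ and $\la\tau-\xi^3\ra\sim L$, then $\|v\|_{L^\infty}\lesssim(ML)^{\half}\|v\|_2$, and the proof of Lemma \ref{weighted} gives $\|v\|_{L^p(\mu)}\lesssim(ML)^{\half-\frac1{100p}}\|v\|_2$. Summing over dyadic $L$ and proceeding as above, we find for $0<\delta<\frac1{100p}$ that \eqref{high} and \eqref{low} hold whenever the $v_i$ are bounded in $X^{0,\half-\delta}$ and the $u_i$ in $X^{\half-\delta,\half-\delta}$. Moreover, the norm in \eqref{low} may then be replaced by that of $X^{-\half+\delta,0}$.
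\end{remark}

\end{document}
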